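\documentclass[journal,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A Short Proof That a Single Controller Pins a Complex Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}\quad Chen, Liu and Lu proved that feedback at one node can drive a whole network to a prescribed trajectory. We give a shorter proof. The peak values of the exponentially weighted node errors satisfy a linear inequality, and this inequality bounds them. One argument covers symmetric, asymmetric and reducible linear coupling, with no Lyapunov function, Perron--Frobenius theory, comparison theorem or induction. The original coupling thresholds and the theorem on nonlinear coupling follow in a few lines each.

\section{Introduction}

A standard model of a complex network consists of $m$ copies of one dynamical system, coupled along the edges of a directed graph:
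\[
\dot x_i=f(x_i,t)+c\sum_{j=1}^m a_{ij}x_j,\qquad i=1,\dots,m.
\]
Here $x_i\in\mathbb R^n$, $f$ is continuous and $c>0$. The coupling matrix $A=(a_{ij})$ has zero row sums and nonnegative off-diagonal entries. The graph has an edge $j\to i$ when $a_{ij}>0$.

Synchronization asks that the nodes approach one another. Pinning asks that they approach a given solution $s(t)$, $t\ge0$, of $\dot s=f(s,t)$, with feedback applied at only a few nodes \cite{WC,LWC}. In \cite{CLL}, it was shown that one node is enough, provided that it reaches all the others, $f$ satisfies a one-sided Lipschitz condition, and $c$ is large.

The proof in \cite{CLL} locates the eigenvalues of a symmetric matrix and differentiates a quadratic Lyapunov function. For an irreducible asymmetric matrix, it weights that function by a positive left null vector of $A$. For a reducible matrix, it uses induction over the diagonal blocks, with a decaying perturbation at each step. The same scheme appears in \cite{YCLK,Chen}. In \cite{SLCY}, the weights come instead from the theory of M-matrices; see also \cite{LLR}. One can also apply the vector comparison principle \cite{Bel} or the contraction theory of interconnections \cite{DJB}, after showing that a suitable matrix is Hurwitz. All these routes first extract positive weights or spectral information from the matrix.

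Here we test the matrix on a vector supplied by the solution itself, namely the vector of its peak errors. Apart from the Cauchy--Schwarz inequality, we need two facts: a continuous function on a compact set attains its extrema, and a function cannot have a negative derivative when it arrives at its maximum. Proposition 1 and Theorem 1 below form the complete proof for linear coupling.

The closest earlier argument is the network small-gain theorem of Dashkovskiy, R\"uffer and Wirth \cite{DRW}. We borrow from it the vector of suprema and the form of the condition imposed on that vector; the uniform version of the condition is studied in \cite{MKG}. Exponential weighting is classical \cite{DV}, and so is the maximal-entry argument of Proposition 1 \cite{Tau,CLL}. Our contribution is to obtain the inequality for the suprema from one derivative, without gain estimates or a separate convergence step, and to deduce the linear pinning theorems directly from it. No result of these papers is assumed. For nonlinear coupling we keep the summation over edges used in \cite{CLL} and only shorten the calculation.

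Theorem numbers in \cite{CLL} refer to the 2006 preprint. Our Theorems 2--4 correspond to the theorems with the same numbers there.

\section{Pinning a network with one controller}

Apply the feedback $-c\varepsilon(x_1-s)$, $\varepsilon>0$, at node 1. Let $\tilde A$ be $A$ with $a_{11}$ replaced by $a_{11}-\varepsilon$. Since the rows of $A$ sum to zero, the controlled network is
\begin{equation}\label{net}
\dot x_i=f(x_i,t)+c\sum_{j=1}^m\tilde a_{ij}(x_j-s).
\end{equation}
As in \cite{CLL}, we assume throughout that there are positive diagonal matrices $P=\mathrm{diag}(p_k)$, $\Delta=\mathrm{diag}(\Delta_k)$ and a constant $\eta>0$ such that, for all $x,y,t$,
\begin{multline}\label{quad}
(x-y)^\top P\big(f(x,t)-f(y,t)-\Delta(x-y)\big)\\
\le-\eta(x-y)^\top(x-y).
\end{multline}
Write $\langle x,y\rangle=x^\top Py$ and $|x|^2=\langle x,x\rangle$ for $x,y\in\mathbb R^n$, and put
\[
d=\max_k\Delta_k,\qquad \gamma=\eta/\max_kp_k,\qquad B=dI+c\tilde A .
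\]
The off-diagonal entries of $B$ are nonnegative. We use \eqref{quad} only through its consequence
\begin{equation}\label{osl}
\langle x-y,f(x,t)-f(y,t)\rangle\le(d-\gamma)|x-y|^2 .
\end{equation}

For $z\in\mathbb R^m$, let $\|z\|=\max_i|z_i|$, and read $z\ge0$ entrywise. For an $m\times m$ matrix $M$, define
\[
\sigma(M)=\min_{z\ge0,\ \|z\|=1}\ \max_i\,(-Mz)_i .
\]
The minimum is attained, by compactness. Hence $\sigma(M)>0$ \emph{if and only if $Mz$ has a negative entry for every nonzero $z\ge0$.}

\medskip
{\bf Proposition 1.}\quad If every node can be reached from node 1 by a directed path, then $\sigma(\tilde A)>0$.

{\bf Proof:}\quad Let $z\ge0$ be nonzero. Among the nodes where $z$ is largest, choose a node $i$ at the least distance from node 1. No term in
\[
(\tilde Az)_i=\sum_{j\ne i}a_{ij}(z_j-z_i)-\varepsilon z_1\mathbf 1_{\{i=1\}}
\]
is positive. If $i=1$, the last term is negative. Otherwise, the node $j$ preceding $i$ on a shortest path from node 1 has $a_{ij}>0$ and $z_j<z_i$. \hfill$\square$

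\medskip
Let $E(t)=\max_i|x_i(t)-s(t)|$ and $b=\max_i|b_{ii}|$.

\medskip
{\bf Theorem 1.}\quad If $\sigma(B)>0$, then every solution of \eqref{net} extends to all $t\ge0$ and satisfies
\begin{equation}\label{est}
E(t)\le\frac{b}{\sigma(B)}\,e^{-\gamma t}E(0).
\end{equation}
In particular, this holds if every node can be reached from node 1 and $c>d/\sigma(\tilde A)$.

{\bf Proof:}\quad Put $u_i=e^{\gamma t}(x_i-s)$. By \eqref{net} and \eqref{osl},
\begin{equation}\label{der}
\frac12\frac{d}{dt}|u_i|^2\le\sum_jb_{ij}\langle u_i,u_j\rangle
\le|u_i|\sum_jb_{ij}|u_j| .
\end{equation}
Fix $T$ in the interval of existence, and let
\[
z_i=\max_{0\le t\le T}|u_i(t)| .
\]
If $z_i=|u_i(0)|$, then $(Bz)_i\ge b_{ii}z_i\ge-bE(0)$. Otherwise $z_i>0$, and the maximum is attained at a time in $(0,T]$. At that time the left side of \eqref{der} is nonnegative and the right side is at most $z_i(Bz)_i$, so $(Bz)_i\ge0$. Therefore
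\[
\sigma(B)\|z\|\le\max_i(-Bz)_i\le bE(0).
\]
Since $e^{\gamma T}E(T)\le\|z\|$, this proves \eqref{est}, which also excludes blow-up in finite time. The last assertion follows from Proposition 1 and $\sigma(B)\ge c\,\sigma(\tilde A)-d$. \hfill$\square$

\medskip
{\bf Remark 1.}\quad The criterion is sharp. If $\sigma(B)\le0$, choose a nonzero $z\ge0$ with $Bz\ge0$. Take $n=1$, $s=0$ and $f(x)=d\cdot x$, which satisfies \eqref{quad} with any $\Delta>d$. The solution $x(t)=e^{tB}z$ has derivative $e^{tB}Bz\ge0$, because $e^{tB}=e^{-bt}e^{t(B+bI)}$ has nonnegative entries. So it does not tend to zero.

\subsection{Symmetric coupling matrix}

Let $A$ be symmetric, and let $\lambda_1$ be the largest eigenvalue of $\tilde A$.

\medskip
{\bf Theorem 2.}\quad If $\Delta_k+c\lambda_1<0$ for all $k$, then \eqref{net} is globally exponentially synchronized to $s(t)$, with the bound \eqref{est}.

{\bf Proof:}\quad For a nonzero $z\ge0$ we have $z^\top Bz\le(d+c\lambda_1)z^\top z<0$, so $Bz$ has a negative entry. Apply Theorem 1. \hfill$\square$

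\medskip
{\bf Remark 2.}\quad If the graph is connected, then $\lambda_1<0$, so the hypothesis holds for large $c$. Indeed, let $\tilde Av=\lambda_1v$ with $v\ne0$, and put $z_i=|v_i|$. The triangle inequality gives $\tilde Az\ge\lambda_1z$, while $\tilde Az$ has a negative entry by Proposition 1. This recovers Proposition 1 of \cite{CLL}, where connectedness is implicit.

\medskip
{\bf Remark 3.}\quad The local theorem of \cite{CLL} also follows. In place of \eqref{quad}, assume that $\lambda_1<0$ and $\sup_t\mu(t)<-c\lambda_1$, where $\mu(t)$ is the largest eigenvalue of the symmetric part of $Df(s(t),t)$. Choose $d,\gamma>0$ with $\sup_t\mu(t)+2\gamma\le d<-c\lambda_1$. Then $\sigma(B)>0$ as above, and the linearized field satisfies \eqref{osl} with $P=I$. So the variational system, which is the system treated in \cite{CLL}, decays exponentially.

If the linearization is uniform in $t$, then $f$ itself satisfies \eqref{osl} for $y=s(t)$ and $x$ within some fixed distance $\rho$ of $s(t)$. Thus \eqref{est} holds as long as $E\le\rho$, and hence for all time when $E(0)$ is small. The uniform gap, added in the journal version of \cite{CLL}, is needed: for $m=1$ and $s=0$, the field $f=(c\varepsilon-e^{-t})x$ gives $\dot x=-e^{-t}x$.

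\subsection{Nonlinear coupling}

Keep $A$ symmetric. Let $g:\mathbb R\to\mathbb R$ have all its difference quotients at least $\alpha>0$, and let it act on vectors coordinatewise. The controlled network is now
\begin{equation}\label{non}
\dot x_i=f(x_i,t)+c\sum_{j=1}^m\tilde a_{ij}\big(g(x_j)-g(s)\big).
\end{equation}

{\bf Theorem 3.}\quad If $\Delta_k+\alpha c\lambda_1<0$ for all $k$, then every solution of \eqref{non} satisfies $E(t)\le\sqrt m\,e^{-\gamma t}E(0)$.

{\bf Proof:}\quad Write $g(x)=\alpha x+h(x)$, so that $h$ is nondecreasing. Since $A$ is symmetric and $P$ is diagonal,
\begin{align*}
&\sum_{i,j}\tilde a_{ij}\langle x_i-s,h(x_j)-h(s)\rangle\\
&\quad=-\sum_{i<j}a_{ij}\langle x_i-x_j,h(x_i)-h(x_j)\rangle\\
&\qquad-\varepsilon\langle x_1-s,h(x_1)-h(s)\rangle\le0 .
\end{align*}
Thus the sum of \eqref{der} over $i$ remains valid, with $\alpha c$ in place of $c$. Its right side is at most $(d+\alpha c\lambda_1)\sum_i|u_i|^2\le0$, so $\sum_i|u_i|^2$ is nonincreasing. \hfill$\square$

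\subsection{Asymmetric coupling matrix}

We return to \eqref{net}, with $A$ arbitrary. Let $\Xi=\mathrm{diag}(\xi_i)$ with $\xi_i\ge0$, and let $\mu_1$ be the largest eigenvalue of $(\Xi\tilde A+\tilde A^\top\Xi)/2$.

\medskip
{\bf Theorem 4.}\quad If $\Delta_k\max_i\xi_i+c\mu_1<0$ for all $k$, then \eqref{net} is globally exponentially synchronized to $s(t)$, with the bound \eqref{est}.

{\bf Proof:}\quad For a nonzero $z\ge0$,
\[
z^\top\Xi Bz\le\big(d\max_i\xi_i+c\mu_1\big)z^\top z<0,
\]
so $Bz$ has a negative entry. Apply Theorem 1. \hfill$\square$

\medskip
In \cite{CLL}, $A$ is irreducible and $\xi$ is its positive left null vector. In that case $\mu_1<0$, by Remark 2 applied to the coupling matrix $(\Xi A+A^\top\Xi)/2$ with gain $\xi_1\varepsilon$.

Finally, let $A$ be reducible, in the form considered in \cite{CLL}. It is block lower triangular with irreducible diagonal blocks, node 1 lies in the first block, and each later block receives an edge from an earlier one. Then every node can be reached from node 1, so Theorem 1 already gives global exponential pinning for all large $c$.

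The threshold may also be checked one block at a time. Suppose that each diagonal block has $\sigma(B_{qq})>0$, for example by the test in Theorem 4. Given a nonzero $z\ge0$, take the first block $q$ on which $z$ does not vanish. On that block $Bz$ equals $B_{qq}z_q$, which has a negative entry. Hence $\sigma(B)>0$.

\section{Example}

The asymmetric example of \cite{CLL} consists of three Chua circuits, with $\Delta=10I$ and
\[
\tilde A=\begin{pmatrix}-4&1&1\\1&-2&1\\0&1&-1\end{pmatrix}.
\]
There $\xi=(1,2,3)^\top/6$ and $\mu_1\approx-0.0718$, so the condition of Theorem 4 requires $c$ to exceed about $69.6$. Theorem 1 already applies at $c=55$, since
\[
(10,\,38,\,59)\,(10I+55\tilde A)=-(10,\,5,\,15).
\]
Multiplying by any nonzero $z\ge0$ shows that $Bz$ has a negative entry.

\section{Conclusions}

A linearly coupled network is pinned as soon as $(dI+c\tilde A)z$ has a negative entry for every nonzero $z\ge0$. The proof consists of differentiating each weighted error at its peak. Reachability from the controlled node gives this condition for large $c$, and each of the spectral hypotheses for linear coupling in \cite{CLL} gives it in one line. Reducible networks need no separate argument. For symmetric nonlinear coupling, the same differential inequality is summed over the nodes.

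\end{document}
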